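\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\A{\mathcal{A}}
\def\NN{\mathcal{N}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\newcommand{\ts}{{\theta^{\star}}}
\newcommand{\gm}{\gamma_{\min}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title{Sharp sampling conditions for efficient drift estimation in L\'evy-driven SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drift parameter of an ergodic jump diffusion is to be estimated from $n$ observations with step $\Delta_n\to0$, the jump part being unknown. We determine when this can be done as efficiently as from a continuous record. On a scale of classes of L\'evy measures indexed by $\alpha<1$, the necessary and sufficient condition is $n\Delta_n^{2-\alpha}\to0$. Here $\alpha$ is the jump activity index if $\alpha>0$, bounded densities correspond to $\alpha=-1$, and $s$-H\"older densities to $\alpha=-1-s$. Necessity holds for all estimators, already in an Ornstein--Uhlenbeck model. In particular, no efficiency theorem without a sampling condition is possible, even for $C^\infty$ jump densities. For smooth coefficients we also show that only the asymmetry of the small jumps matters. If these are symmetric, then an explicit estimator is efficient under any polynomial decay of $\Delta_n$, whatever the jump activity.
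\end{abstract}

\maketitle

\section{Introduction}

In most applications of jump diffusions, the law of the jumps is the ingredient about which least is known. It is therefore desirable to estimate the drift without specifying this law. We consider the equation
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(\theta,X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\gamma(X_{s-})\,dL_s,
\end{equation}
where $W$ is a Brownian motion and $L$ is a pure jump L\'evy process with L\'evy measure $\nu$. The functions $b$ and $\sigma$ are known, and $\theta$, $\gamma$ and $\nu$ are not. The process is observed at times $0=t_0<\dots<t_n$, with maximal step $\Delta_n\to0$ and horizon $t_n\to\infty$. How small must $\Delta_n$ be for this sample to be as informative about $\theta$ as the whole path?

Without jumps, Kessler \cite{K} obtained explicit efficient estimators under $n\Delta_n^k\to0$ with $k$ arbitrary. With jumps, the contrast methods of Shimizu and Yoshida \cite{SY} and Masuda \cite{M13} need at least $n\Delta_n^2\to0$. Gloter, Loukianova and Mai \cite{GLM} treated the problem above by discarding large increments. Their estimator is efficient under $n\Delta_n^{3-\eps}\to0$ if $\nu$ has a bounded density, and under $n\Delta_n^{2-\alpha-\eps}\to0$ for tempered stable jumps of index $\alpha<1$. They suggested that the first condition cannot be avoided, because of the discretization error.

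Amorino and Gloter \cite{AG,AG2} removed the sampling condition by means of a contrast that is computed from $\gamma$ and $\nu$. They also gave explicit versions, which do not involve the jump law and are efficient under $n\Delta_n^k\to0$, when $\nu$ is finite with a $C^\infty$ density. Symmetry of the jumps was used by Mai \cite{Mai} for Ornstein--Uhlenbeck processes, and by Mies \cite{Mies}, whose nonparametric estimator allows infinite variation under the analogue of $n\Delta_n^3\to0$. Recently Cheng \cite{Ch} treated unknown locally stable jumps of index below $8/5$ in a switching model, under conditions that include $n\Delta_n^2\to0$. We know of no earlier result showing that a sampling condition is necessary in this problem.

We define classes $\NN_\alpha$, $\alpha<1$, of L\'evy measures, which for $\alpha\geq-1$ restrict the mass of $\nu$ near zero and for $\alpha<-1$ prescribe the smoothness of its density. Our main result (Corollary \ref{cor:main}) is that
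\[
\text{efficient estimation for all }\nu\in\NN_\alpha\text{ is possible}\quad\Longleftrightarrow\quad n\Delta_n^{2-\alpha}\to0 .
\]
For $\alpha\ge-1$ sufficiency holds under the assumptions of \cite{GLM} (Theorem \ref{thm:fv}). Necessity (Theorem \ref{thm:lower}) shows that $n\Delta_n^3\to0$ is indeed unavoidable for bounded densities. The obstruction is not the discretization, however. It comes from jumps of size about $\sqrt{\Delta_n}$, which cannot be told apart from a drift. The same theorem shows that the condition-free result of \cite{AG} has no analogue for an unknown jump law.

Since it is the asymmetry of these jumps that imitates a drift, one may hope to leave the symmetric part of $\nu$ unrestricted. Theorem \ref{thm:gen} does this for smooth coefficients. For the symmetric tempered stable example of \cite{GLM}, it covers every index in $(0,2)$ and every polynomial decay of $\Delta_n$.

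We use two jump filters, both with a threshold that may exceed $\sqrt{\Delta_n}$ by an arbitrarily slowly growing factor. The first takes from \cite{AG} the exact centring of a truncated increment, but computes it in the model without jumps. The second combines odd test functions, as in \cite{Mies}, vanishing moments, as in \cite{AG}, and multi-step approximation of the generator, as in Stanton \cite{St}. Its test function solves a backward heat equation, a device related to the characteristic function method of Jacod and Todorov \cite{JT}. Hiding small jumps in the Brownian noise is the idea behind the lower bound of Jacod and Reiss \cite{JR} for volatility. We add a category argument to obtain a single L\'evy measure at which a given estimator fails.

Section \ref{sec:model} lists the assumptions and Section \ref{sec:main} presents the estimators and the theorems. The properties of the filters are stated in Section \ref{sec:filter}, and examples follow in Section \ref{sec:ex}. Sections \ref{sec:proofs} and \ref{sec:filterproofs} contain the proofs, which rely on the estimates collected in Section \ref{sec:aux}.

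\section{Model, assumptions and ergodicity}\label{sec:model}

The parameter set $\Theta\subset\R^d$ is compact and the true value $\ts$ is an interior point. We write $b_\theta=b(\theta,\cdot)$ and $b_\star=b_\ts$. The variables $X_0,W,L$ are independent and generate the filtration $(\F_t)$. The letter $C$ denotes constants, and $R$ denotes functions of the form $C(1+|x|)^C$. They may change from line to line and may depend on the model, but not on $n$, on time steps or on thresholds.

\subsection{Assumptions}

\begin{assumption}[Coefficients]\label{a:coef}
The functions $\sigma$, $\gamma$ and $b_\theta$ are Lipschitz, uniformly in $\theta$. Moreover $\inf\sigma>0$ and $\gm:=\inf|\gamma|>0$.
\end{assumption}

\begin{assumption}[Jumps]\label{a:jumps}
We have $\int_{|z|>1}|z|^q\nu(dz)<\infty$ for all $q$, and $\int_{\eps<|z|\le1}z\,\nu(dz)$ converges as $\eps\downarrow0$. The process $L$ is the limit, as $\eps\downarrow 0$, of the sum of its jumps of modulus larger than $\eps$.
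\end{assumption}

Thus $\mathfrak m(r):=\pv\int_{|z|\le r}z\,\nu(dz)$ is bounded on $(0,\infty]$, and $L_t-\mathfrak m(\infty)t$ is a martingale. For summable jumps this is the convention of \cite{GLM}.

\begin{assumption}[Ergodicity]\label{a:erg}
For all $q$, $\sup_tE|X_t|^q<\infty$. There is a law $\pi$ with finite moments such that $t^{-1}\int_0^tf(X_s)ds\to\pi(f)$ a.s.\ for every measurable $f$ of polynomial growth.
\end{assumption}

\begin{assumption}[Regularity in $\theta$]\label{a:reg}
The drift is twice continuously differentiable in $\theta$. For $j\le2$, $\partial^j_\theta b$ is $C^1$ in $x$ and $|\partial_\theta^jb|+|\partial_x\partial_\theta^jb|\le R(x)$ uniformly in $\theta$.
\end{assumption}

\begin{assumption}[Identifiability]\label{a:id}
We have $\pi((b_\theta-b_\star)^2/\sigma^2)>0$ for $\theta\ne\ts$, and the matrix $I=\pi(\nabla_\theta b_\star\nabla_\theta b_\star^\top/\sigma^2)$ is invertible.
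\end{assumption}

The last assumption is used only for the second filter.

\begin{assumption}[Smoothness]\label{a:smooth}
The functions $b_\star,\sigma,\gamma$ are $C^\infty$ and all their derivatives have polynomial growth.
\end{assumption}

We now define two scales of L\'evy measures satisfying Assumption \ref{a:jumps}. For $-1\le\alpha<1$, the class $\NN_\alpha$ consists of the measures for which there is a $C$ with
\begin{equation}\label{eq:mass}
\nu(r<|z|\le2r)\le Cr^{-\alpha},\qquad 0<r\le1 .
\end{equation}
For $\alpha<-1$, it consists of the measures with an $s$-H\"older density $g$, where $s=-1-\alpha$. This means that $g$ and its first $m=\lceil s\rceil-1$ derivatives are bounded and that $g^{(m)}$ is H\"older of order $s-m$. We put $\NN_{-\infty}=\bigcap_\alpha\NN_\alpha$.

For $\alpha<1$, we write $\nu\in\A_\alpha$ if, for some odd polynomial $p$, the signed measure $\bar\nu(dz)=\nu(dz)-\nu(-dz)-p(z)dz$ on $(0,\infty)$ satisfies
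\begin{equation}\label{eq:asym}
|\bar\nu|((r,2r])\le Cr^{-\alpha},\qquad0<r\le1 .
\end{equation}
This restricts only the odd part of $\nu$ near zero. We have $\NN_\alpha\subset\A_\alpha$, by Taylor's formula if $\alpha<-1$. A measure that is symmetric near zero belongs to every $\A_\alpha$.

\subsection{Ergodic properties of solutions}
Sufficient conditions for Assumption \ref{a:erg}, namely a dissipative drift, sublinear $\sigma$ and $\gamma$, moments of $X_0$ and an irreducibility condition, are given in \cite[Lemma 1]{GLM} for summable jumps and in \cite[Lemma 2]{AG} for infinite variation. Both rest on \cite{M07}. In particular, Assumptions \ref{a:coef}--\ref{a:id} hold in the setting of \cite{GLM}.

\section{Construction of the estimator and main results}\label{sec:main}

\subsection{Construction of the estimator}
Put $h_i=t_{i+1}-t_i$ for $0\le i<n$ and $\Delta=\Delta_n=\max h_i$. The grid may be irregular. The threshold $v=v_n$ always satisfies
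\begin{equation}\label{eq:v}
v_n\to0,\qquad v_n/\sqrt{\Delta_n}\to\infty ,
\end{equation}
and $n$ is always assumed large. A filter provides substitutes $Z_i(\vt)$ for the increments of the continuous part $X^c_t=\int_0^tb_\star(X_s)ds+\int_0^t\sigma(X_s)dW_s$. They may depend on a pilot value $\vt\in\Theta$.

\smallskip\noindent\emph{The centred filter.}
Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\varphi_v(y)=\varphi(y/v)$ and $\chi_v(y)=y\varphi_v(y)$. Let $Y^\vt$ solve $dY=b_\vt(Y)dt+\sigma(Y)dW$, $Y_0=x$, and set
\[
m^0_\vt=E\varphi_v(Y^\vt_h-x),\qquad m^1_\vt=E\chi_v(Y^\vt_h-x),\qquad
G_\vt(h,x,y)=m^0_\vt\,\chi_v(y-x)-m^1_\vt\,\varphi_v(y-x).
\]
Then $EG_\vt(h,x,Y_h^\vt)=0$. We define
\[
Z_i(\vt)=h_ib_\vt(X_{t_i})+G_\vt(h_i,X_{t_i},X_{t_{i+1}}).
\]

\smallskip\noindent\emph{The extrapolated filter of order $k$.}
Let $w$ be a smooth probability density with compact support in $(1,2)$. For $a\in[0,1]$ and $h\in[0,v^2]$ put
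\[
\psi(a,y)=\int w(u)\frac{\sin uy}{u}\,e^{au^2/2}du,\qquad
\Psi_x(h,y)=v\sigma(x)\,\psi\Big(\frac h{v^2},\frac{y-x}{v\sigma(x)}\Big).
\]
Let $H=v\sqrt\Delta$, so that $\Delta\ll H\ll v^2$. If $t_i+kH\le t_n$ and $1\le j\le k$, let $s_{ij}$ be the smallest $s\ge jH$ such that $t_i+s$ is an observation time. We define
\[
Z_i=h_i\sum_{j=1}^kc_{ij}\Psi_{X_{t_i}}(s_{ij},X_{t_i+s_{ij}}),\qquad
c_{ij}=\frac1{s_{ij}}\prod_{l\ne j}\frac{s_{il}}{s_{il}-s_{ij}},
\]
and $Z_i=0$ for the remaining indices. The $c_{ij}$ are the Lagrange weights for the derivative at zero, with nodes $0,s_{i1},\dots,s_{ik}$. This filter is explicit and does not depend on $\vt$.

\smallskip
For either filter, let $T_n(\vt)$ be a measurable maximizer over $\theta\in\Theta$ of
\[
\ell_n(\theta,\vt)=\sum_{i=0}^{n-1}\sigma^{-2}(X_{t_i})\Big(b_\theta(X_{t_i})Z_i(\vt)-\frac{h_i}2\,b_\theta^2(X_{t_i})\Big).
\]
The estimator $\hat\theta_n$ is obtained by applying $T_n$ successively $\lceil\log_2t_n\rceil$ times to an arbitrary point of $\Theta$. For the extrapolated filter a single maximization suffices. Neither $\gamma$ nor $\nu$ is used.

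\subsection{Main results}
We call $\hat\theta_n$ \emph{efficient} if
\begin{equation}\label{eq:eff}
\sqrt{t_n}(\hat\theta_n-\ts)=\frac{I^{-1}}{\sqrt{t_n}}\int_0^{t_n}\frac{\nabla_\theta b_\star}{\sigma}(X_s)\,dW_s+o_P(1).
\end{equation}
The martingale central limit theorem then gives convergence in law to $N(0,I^{-1})$. The right side of \eqref{eq:eff} is the expansion of the maximum likelihood estimator based on the whole path, which attains the H\'ajek--Le Cam bound \cite[Section 6]{GLM}. When $n\Delta_n^{2-\alpha}\to0$ we use the threshold
\begin{equation}\label{eq:valpha}
v_n=\Delta_n^{1/4}\,t_n^{-1/(4-4\alpha)} .
\end{equation}
Since $t_n\le n\Delta_n$, it satisfies \eqref{eq:v} and $\sqrt{t_n}\,v_n^{1-\alpha}\to0$.

\begin{thm}[Efficiency: summable jumps]\label{thm:fv}
Let Assumptions \ref{a:coef}--\ref{a:id} hold, let $\int|z|\nu(dz)<\infty$, and use the centred filter. For some $q\ge2$ and $r=2v_n/\gm$, put
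\[
B_n=\int_{|z|\le r}|z|\,\nu(dz)+r\int_{|z|>r}\Big(\frac{\sqrt{\Delta_n}}{|z|}\Big)^q\nu(dz)+\Delta_n\,r\,\nu(|z|>r)^2 .
\]
If $\sqrt{t_n}B_n\to0$, then $\hat\theta_n$ is efficient. This is the case if \eqref{eq:mass} holds with $-2\le\alpha<1$, if $n\Delta_n^{2-\alpha}\to0$, and if $v_n$ is given by \eqref{eq:valpha}.
\end{thm}

\begin{rem}
The conditions of \cite[Theorems 3 and 4]{GLM} imply $\sqrt{t_n}B_n\to0$. Take $r=\Delta^{1/2-\eps}$ for the former and $r=3\Delta^{1/2-\eps}/\gm$ for the latter, and put $\lambda=\nu(|z|>r)\le C/r$. The first term of $B_n$ is controlled there by hypothesis. The second is $O(\Delta^{\eps q})$ with $q$ arbitrary. The third is $O(\Delta)$ for finite $\nu$, and $O(\Delta^{1-\eps/4}\lambda^{1-\eps/2})$ in general, which is again controlled by hypothesis.
\end{rem}

\begin{thm}[Efficiency: general case]\label{thm:gen}
Let Assumptions \ref{a:coef}--\ref{a:smooth} hold and let $\nu\in\A_\alpha$, $\alpha<1$. Use the extrapolated filter with the threshold \eqref{eq:valpha}. Suppose that one of the following holds:
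\begin{enumerate}
\item[(a)] $n\Delta_n^{2-\alpha-\eps}\to0$ for some $\eps>0$;
\item[(b)] $n\Delta_n^{2-\alpha}\to0$, $\alpha>-2$, and $\int_{|z|\le1}|z|^{2-\eta}\nu(dz)<\infty$ for some $\eta\in(0,1]$;
\item[(c)] $n\Delta_n^{2-\alpha}\to0$, $\alpha<-1$, and $\nu\in\NN_\alpha$.
\end{enumerate}
Then $\hat\theta_n$ is efficient for all $k\ge k_0$, where $k_0$ depends only on $\alpha$ and on $\eps$ or $\eta$.
\end{thm}

For the converse we take a model that satisfies all our assumptions, with $I=1$:
\begin{equation}\label{eq:ou}
dX_t=(\theta-X_t)dt+dW_t+dL_t,\qquad X_0=0,\qquad\Theta=[-1,1],\qquad t_i=i\Delta_n .
\end{equation}

\begin{thm}[Necessity]\label{thm:lower}
Let $\tilde\theta_n$ be any sequence of estimators in the model \eqref{eq:ou}, and let $\alpha<1$.
\begin{enumerate}
\item[(i)] Suppose that $n\Delta_n^{2-\alpha}\not\to0$. For every law $\Lambda$ on $\R$ there are $\theta\in(-1,1)$ and $\nu\in\NN_\alpha$ under which $\sqrt{t_n}(\tilde\theta_n-\theta)$ does not converge in law to $\Lambda$.
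\item[(ii)] If $n\Delta_n^{2-\alpha}$ is unbounded, there are $\theta\in(-1,1)$ and $\nu\in\NN_\alpha$ under which $\sqrt{t_n}(\tilde\theta_n-\theta)$ is not tight.
\item[(iii)] If $n\Delta_n^k$ is unbounded for every $k$, the conclusion of (ii) holds with $\nu\in\NN_{-\infty}$.
\end{enumerate}
\end{thm}

Note that $\theta$ and $\nu$ do not depend on $n$. The three theorems combine as follows.

\begin{cor}[The exact sampling condition]\label{cor:main}
Let $t_i=i\Delta_n$ and $\alpha<1$. Consider the statement that in every model satisfying Assumptions \ref{a:coef}--\ref{a:id}, and Assumption \ref{a:smooth} if $\alpha<-1$, one estimator is efficient for all $\nu\in\NN_\alpha$. This statement is true if and only if $n\Delta_n^{2-\alpha}\to0$. For the class $\NN_{-\infty}$, it is true if and only if $n\Delta_n^k\to0$ for some $k$.
\end{cor}

\begin{rem}
The measures used to prove Theorem \ref{thm:lower} satisfy \eqref{eq:asym} and have summable jumps. Hence the condition in Theorem \ref{thm:gen}(b) is also optimal, and so is the exponent in (a). We do not know whether $\eps$ can be removed from (a) in the cases not covered by (b) or (c). Nor do we know whether polynomial decay of $\Delta_n$ is needed when $\nu$ is known to be exactly symmetric. Necessity is proved for the model \eqref{eq:ou}, and is not claimed for each individual model.
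\end{rem}

\section{Nonparametric estimation of $X^c$ via jump filtering}\label{sec:filter}

Let $\C_q$ be the set of locally Lipschitz functions with $|f|+|f'|\le q(1+|x|)^q$ a.e., and put
\[
M_n(f,\vt)=\frac1{t_n}\sum_{i=0}^{n-1}f(X_{t_i})\big(Z_i(\vt)-h_ib_\star(X_{t_i})\big).
\]
The next result says that the filters recover stochastic integrals with respect to the martingale part of $X^c$.

\begin{prop}[jump filtering]\label{prop:filter}
Under the hypotheses of Theorem \ref{thm:fv} or of Theorem \ref{thm:gen}, for every $q$:
\begin{enumerate}
\item[(i)] $\sup_{f\in\C_q}|M_n(f,\ts)|=O_P(t_n^{-1/2})$;
\item[(ii)] $t_nM_n(f,\ts)=\int_0^{t_n}(f\sigma)(X_s)dW_s+o_P(\sqrt{t_n})$ for each $f\in\C_q$;
\item[(iii)] $\sup_{f\in\C_q}|M_n(f,\vt)-M_n(f,\ts)|\le o_P(1)|\vt-\ts|$, uniformly in $\vt\in\Theta$.
\end{enumerate}
\end{prop}

For the centred filter put $H_i=h_i$ and $V_i=(W_{t_{i+1}}-W_{t_i})/h_i$. For the extrapolated filter put $H_i=H$ and $V_i=\sum_jc_{ij}(W_{t_i+s_{ij}}-W_{t_i})$. In the latter case we omit from now on the indices with $t_i+kH>t_n$, whose contribution to $t_nM_n$ is $O_P(H)$ uniformly on $\C_q$. Decompose
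\begin{equation}\label{eq:dec}
Z_i(\ts)/h_i=b_\star(X_{t_i})+\beta_i+\sigma(X_{t_i})V_i+\rho_i,
\end{equation}
where $\beta_i$ is $\F_{t_i}$-measurable and $E[\rho_i|\F_{t_i}]=0$. The proposition follows from three lemmas, which are proved in Section \ref{sec:filterproofs}.

\begin{lem}[bias: centred filter]\label{lem:bias1}
In the setting of Theorem \ref{thm:fv}, $|\beta_i|\le R(X_{t_i})B_n$.
\end{lem}

\begin{lem}[bias: extrapolated filter]\label{lem:bias2}
In the setting of Theorem \ref{thm:gen}, $|\beta_i|\le R(X_{t_i})v_n^{1-\alpha}$.
\end{lem}

\begin{lem}[noise and pilot value]\label{lem:noise}
For both filters, $E[\rho_i^2|\F_{t_i}]\le\eps_nR(X_{t_i})/H_i$ with a deterministic sequence $\eps_n\to0$. For the centred filter,
\[
|Z_i(\vt)-Z_i(\ts)|\le R(X_{t_i})\,h_i\,|\vt-\ts|\,\big(\sqrt\Delta+|X_{t_{i+1}}-X_{t_i}|\big)/v .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:filter}]
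Statement (iii) follows from Lemma \ref{lem:noise}, \eqref{eq:v} and the bound $E|X_{t_{i+1}}-X_{t_i}|^2\le C\Delta$. By Lemmas \ref{lem:bias1} and \ref{lem:bias2}, the $\beta_i$ contribute $o_P(\sqrt{t_n})$ to $t_nM_n(f,\ts)$, uniformly on $\C_q$.

Since $jH\le s_{ij}\le jH+\Delta$, we have
\begin{equation}\label{eq:weights}
Hc_{ij}=c_j+O(\Delta/H),\qquad\sum_jjc_j=1,
\end{equation}
where the $c_j$ are the weights for the nodes $0,1,\dots,k$. In particular $E[V_i^2|\F_{t_i}]\le C/H_i$. Let $f$ be measurable with polynomial growth, and let $\xi_i$ stand for $\rho_i$ or for $\sigma(X_{t_i})V_i$. The variables $f(X_{t_i})\xi_i$ and $f(X_{t_l})\xi_l$ are orthogonal if $i\neq l$ for the centred filter, and if $|t_i-t_l|\ge(k+1)H$ for the extrapolated one. Using $2|ab|\le a^2+b^2$ for the other pairs, we get
\begin{equation}\label{eq:orth}
E\Big(\sum_ih_if(X_{t_i})\xi_i\Big)^2\le C\sum_ih_iH_iE[f^2(X_{t_i})\xi_i^2]\le t_n\sup_tE[(f^2R)(X_t)],
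\end{equation}
with an additional factor $\eps_n$ on the right if $\xi_i=\rho_i$.

For $f\in\C_q$ write
\begin{equation}\label{eq:rep}
f(x)=f(0)+\int f'(y)\,k_y(x)\,dy,\qquad k_y(x)=\one_{\{0\le y<x\}}-\one_{\{x\le y<0\}} .
\end{equation}
By \eqref{eq:orth} and Assumption \ref{a:erg}, the $L^2$ norm of $\sum_ih_ik_y(X_{t_i})\xi_i$ is at most $C_N\sqrt{t_n}(1+|y|)^{-N}$ for every $N$. Integrating against $q(1+|y|)^q$ gives (i).

In (ii) the $\rho_i$ are negligible by \eqref{eq:orth}. The remaining sum is $\int_0^{t_n}K_n(s)dW_s$. For the centred filter $K_n=(f\sigma)(X_{t_i})$ on $(t_i,t_{i+1}]$. For the extrapolated filter
\[
K_n(s)=\sum_{i,j}h_ic_{ij}\one_{\{t_i<s\le t_i+s_{ij}\}}(f\sigma)(X_{t_i}).
\]
For $(k+1)H\le s\le t_n-kH$ we have $\sum_ih_i\one_{\{t_i<s\le t_i+s_{ij}\}}=jH+O(\Delta)$. By \eqref{eq:weights}, the coefficients in $K_n(s)$ then add up to $1+O(\Delta/H)$, and the sum of their moduli is bounded for all $s$. In both cases, therefore, $E|K_n(s)-(f\sigma)(X_s)|^2$ is bounded, and tends to zero uniformly outside a set of length $O(H)$. It\^o's isometry gives (ii).
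\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Finite activity}
For a bounded jump density, as in Kou's model, Theorem \ref{thm:fv} requires $n\Delta_n^3\to0$. For jumps bounded away from zero, with an arbitrary law, it requires $n\Delta_n^4\to0$. If the coefficients are smooth, Theorem \ref{thm:gen} allows any polynomial decay of $\Delta_n$ in the latter case, and gives the condition $n\Delta_n^{3+s}\to0$ for an $s$-H\"older density.

\subsection{Infinite activity}
Let $\nu(dz)=C_\pm|z|^{-1-\beta}e^{-\lambda_\pm|z|}dz$ for $\pm z>0$, with $\lambda_\pm>0$. If $0<\beta<1$, Theorem \ref{thm:fv} applies under $n\Delta_n^{2-\beta}\to0$. Now let the coefficients be smooth, $C_+=C_-$ and $0\le\beta<2$. The odd part of the density is $O(|z|^{-\beta})$, so $\nu\in\A_{\beta-1}$ and Theorem \ref{thm:gen}(b) applies under $n\Delta_n^{3-\beta}\to0$. If also $\lambda_+=\lambda_-$, then $n\Delta_n^k\to0$ for some $k$ is enough. For this last example \cite{GLM} requires $\beta<1$ and $n\Delta_n^{2-\beta-\eps}\to0$.

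\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:fv} and \ref{thm:gen}}
Put $\pi_n(f)=t_n^{-1}\sum_ih_if(X_{t_i})$. Then
\[
t_n^{-1}\ell_n(\theta,\vt)=M_n(b_\theta/\sigma^2,\vt)+\pi_n\big((b_\theta b_\star-\tfrac12b_\theta^2)/\sigma^2\big).
\]
The functions appearing here, and their first two derivatives in $\theta$, lie in one class $\C_q$. By Proposition \ref{prop:filter}(i), (iii) and Lemma \ref{lem:riemann}, $t_n^{-1}\ell_n$ converges in probability, uniformly in $(\theta,\vt)$, to
\[
\tfrac12\pi(b_\star^2/\sigma^2)-\tfrac12\pi((b_\theta-b_\star)^2/\sigma^2).
\]
Its Hessian in $\theta$ converges in the same sense to a continuous function equal to $-I$ at $\ts$. By Assumption \ref{a:id}, $\sup_\vt|T_n(\vt)-\ts|\to0$ in probability.

With $f_\star=\nabla_\theta b_\star/\sigma^2$ we have $t_n^{-1}\nabla_\theta\ell_n(\ts,\vt)=M_n(f_\star,\vt)$. Taylor's formula therefore gives $T_n(\vt)-\ts=(I^{-1}+o_P(1))M_n(f_\star,\vt)$. By Proposition \ref{prop:filter}(i), (iii), uniformly in $\vt$,
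\begin{equation}\label{eq:contr}
\big|T_n(\vt)-\ts-I^{-1}M_n(f_\star,\ts)\big|\le o_P(1)\big(t_n^{-1/2}+|\vt-\ts|\big).
\end{equation}
With probability tending to one, $|T_n(\vt)-\ts|\le\frac12|\vt-\ts|+O_P(t_n^{-1/2})$ for all $\vt$. After $\lceil\log_2t_n\rceil-1$ iterations the distance to $\ts$ is thus $O_P(t_n^{-1/2})$. One more application of \eqref{eq:contr}, together with Proposition \ref{prop:filter}(ii), gives \eqref{eq:eff}.

It remains to check the last sentence of Theorem \ref{thm:fv}. Take $q=3$ and recall that $\Delta\le r^2$. Summing \eqref{eq:mass} over dyadic intervals bounds the first two terms of $B_n$ by $C(r^{1-\alpha}+r^4)$. The third is at most $Cr^{3-2\alpha}$, $Cr^3\log^2r$ or $Cr^3$, according as $\alpha>0$, $\alpha=0$ or $\alpha<0$. For $-2\le\alpha<1$ this gives $B_n\le Cv_n^{1-\alpha}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
In the model \eqref{eq:ou} the sample is equivalent to the i.i.d.\ variables $X_{t_{i+1}}-e^{-\Delta}X_{t_i}$. They are distributed as
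\begin{equation}\label{eq:innov}
\theta(1-e^{-\Delta})+\varsigma N+\int_0^\Delta e^{-s}dL_s,\qquad\varsigma^2=\frac{1-e^{-2\Delta}}2\ge\frac\Delta4,
\end{equation}
where $N$ is standard normal and independent of $L$. Let $P^n_{\theta,\nu}$ be their joint law and $\bar w=\int uw(u)du\in(1,2)$. The next lemma compares small jumps with the drift that has the same mean.

\begin{lem}\label{lem:tv}
Let $0<\eps\le1/8$ and $1\le\kappa\le\sqrt n$. Put
\[
\ell=\eps\sqrt\Delta,\qquad\lambda=\frac{\kappa}{\sqrt n\,\Delta},\qquad\nu'(dz)=\frac\lambda\ell\,w\Big(\frac z\ell\Big)dz,\qquad\delta=\lambda\ell\bar w .
\]
Then, for all $\theta$ and $\nu$, and with an absolute constant $C_0$,
\[
\|P^n_{\theta,\nu+\nu'}-P^n_{\theta+\delta,\nu}\|_{TV}\le C_0\big(\kappa\eps^2+\kappa^3/\sqrt n\big).
\]
\end{lem}

\begin{proof}
Adding the same independent variables to two samples does not increase their distance. It is therefore enough to compare $n$ copies of $N+S$ with $n$ copies of $N$, where
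\[
S=\varsigma^{-1}\Big(\int_0^\Delta e^{-s}dL'_s-\delta(1-e^{-\Delta})\Big)
\]
and $L'$ is compound Poisson with L\'evy measure $\nu'$. With $p=\lambda\Delta=\kappa/\sqrt n$, we have $ES=0$ and $ES^2\le16p\eps^2$.

Let $\tilde S=S$ if $L'$ jumps at most twice on $[0,\Delta]$, and $\tilde S=0$ otherwise. Then $P(\tilde S\ne S)\le p^3$ and $|\tilde S|\le4\ell/\varsigma\le1$. By the Cauchy--Schwarz inequality, $|E\tilde S|\le4\eps p^2$. If $\tilde S'$ is an independent copy of $\tilde S$, the $\chi^2$ divergence of $N+\tilde S$ from $N$ equals
\[
Ee^{\tilde S\tilde S'}-1\le(E\tilde S)^2+(E\tilde S^2)^2\le16\eps^2p^4+256\,p^2\eps^4 .
\]
This also bounds the Kullback--Leibler divergence. By Pinsker's inequality, the distance in question is at most $np^3+C\sqrt n(p^2+p\eps^2)$.
\end{proof}

With the notation of the lemma,
\begin{equation}\label{eq:scal}
\sqrt{t_n}\,\delta=\kappa\eps\bar w,\qquad\lambda\ell^\alpha=\kappa\eps^\alpha(n\Delta^{2-\alpha})^{-1/2}.
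\end{equation}
For (i) let $\kappa_j=1$ and $\eps_j=\eps$, a constant to be fixed below. For (ii) and (iii) let $\eps_j=1/(8j)$ and $\kappa_j=\eps_j^{-3/2}$. Denote by $\ell_j,\lambda_j,\nu_j,\delta_j$ the objects of Lemma \ref{lem:tv} for $(\eps_j,\kappa_j,n_j)$. By \eqref{eq:scal} and the hypothesis, we can choose $n_j\uparrow\infty$ such that
\[
\ell_1\le\tfrac12,\qquad\ell_{j+1}\le\ell_j/4,\qquad\kappa_j^3/\sqrt{n_j}\le1/j,\qquad\sup_j\lambda_j\ell_j^\alpha<\infty .
\]
In case (iii) we arrange $\lambda_j\le\ell_j^{\,j}$, so that the last property holds for every $\alpha$.

For $\omega\in\{0,1\}^\N$ put $\nu^\omega=\nu_0+\sum_{j\ge1}\omega_j\nu_j$. Here $\nu_0$ is the standard normal law, which is included only to meet the support condition of \cite{GLM}. The $\nu_j$ have disjoint supports. Hence the density $g$ of $\nu^\omega-\nu_0$ vanishes outside $(0,1)$ and satisfies $|g^{(m)}(z)|\le C_mz^{-1-\alpha-m}$ there for every $m$. It follows that $\nu^\omega\in\NN_\alpha$, and $\nu^\omega\in\NN_{-\infty}$ in case (iii). Also $\sum_j\delta_j\le C\sum_j\ell_j^{1-\alpha}<\infty$.

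Consider the compact space $\mathcal M=[-\frac12,\frac12]\times\{0,1\}^\N$ and write $P^n_{\theta,\omega}=P^n_{\theta,\nu^\omega}$. Conditioning on the jumps in \eqref{eq:innov} gives
\[
\|P^n_{\theta,\omega}-P^n_{\theta',\omega'}\|_{TV}\le\frac{n\Delta}\varsigma\Big(|\theta-\theta'|+\sum_j|\omega_j-\omega_j'|\delta_j\Big).
\]
So, for each $n$, the law is continuous on $\mathcal M$ in total variation.

Suppose that $\mathcal M$ is covered by closed sets $\mathcal K_m$, $m\in\N$. By Baire's theorem, some $\mathcal K_m$ has an interior point $(\theta,\omega)$, and we may take $|\theta|<\frac12$ and $\omega$ finitely supported. Let $\omega^j$ be $\omega$ with its $j$-th coordinate set to $1$. For all large $j$, Lemma \ref{lem:tv} gives
\begin{equation}\label{eq:pair}
(\theta,\omega^j),\ (\theta+\delta_j,\omega)\in\mathcal K_m,\qquad
\|P^{n_j}_{\theta,\omega^j}-P^{n_j}_{\theta+\delta_j,\omega}\|_{TV}\le C_0(\kappa_j\eps_j^2+1/j).
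\end{equation}

\emph{Proof of (i).} Choose $u>0$ at which the characteristic function of $\Lambda$ satisfies $|\hat\Lambda(u)|\ge\frac12$. Then choose $\eps\le1/8$ so small that $\frac12|1-e^{iu\eps\bar w}|>(2C_0+2)\eps^2$. Suppose that $\sqrt{t_n}(\tilde\theta_n-\theta)$ converges to $\Lambda$ at every point of $\mathcal M$, and put $\Phi_n(\theta,\omega)=E_{\theta,\omega}\exp(iu\sqrt{t_n}(\tilde\theta_n-\theta))$. The sets
\[
\mathcal K_m=\{|\Phi_n-\hat\Lambda(u)|\le\eps^2\text{ for all }n\ge m\}
\]
are closed and cover $\mathcal M$. By \eqref{eq:scal} and \eqref{eq:pair},
\[
|\Phi_{n_j}(\theta,\omega^j)-e^{iu\eps\bar w}\Phi_{n_j}(\theta+\delta_j,\omega)|\le2C_0(\eps^2+1/j).
\]
Letting $j\to\infty$ yields $\frac12|1-e^{iu\eps\bar w}|\le(2C_0+2)\eps^2$, a contradiction.

\emph{Proof of (ii) and (iii).} Suppose that tightness holds at every point of $\mathcal M$. The sets
\[
\mathcal K_m=\{P^n_{\theta,\omega}(\sqrt{t_n}|\tilde\theta_n-\theta|>m)\le\tfrac14\text{ for all }n\}
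\]
cover $\mathcal M$, and they are closed because these probabilities are lower semicontinuous in $(\theta,\omega)$. Now $\sqrt{t_{n_j}}\delta_j=\bar w\eps_j^{-1/2}$ exceeds $2m$ for large $j$. The two laws in \eqref{eq:pair} then give mass at least $\frac34$ to disjoint events. This is impossible, since their distance tends to zero. \qed

\section{Proofs for jump filtering}\label{sec:filterproofs}

By the Markov property we may take $t_i=0$ and $X_0=x$. For $r>0$, let $X^r$ solve \eqref{eq:sde} with the jumps of $L$ of modulus larger than $r$ removed. Let $\tau$ be the time of the first such jump. It is independent of $X^r$ and exponential with rate $\lambda=\nu(|z|>r)\le Cr^{-2}$, and $X=X^r$ on $[0,\tau)$.

\begin{proof}[Proof of Lemma \ref{lem:bias1}]
Let $h=h_i$, $G=G_\ts(h,x,\cdot)$ and $r=2v/\gm$. Then
\[
h\beta_i=EG(X_h)=e^{-\lambda h}EG(X^r_h)+E[G(X_h);\tau\le h].
\]
As $|m^0_\ts|\le1$ and $|m^1_\ts|\le v$, the function $G$ is $C$-Lipschitz, bounded by $2v$ and supported in $\{|y-x|\le v\}$. Since $EG(Y^\ts_h)=0$, Lemma \ref{lem:mom}(3) bounds the first term by $R(x)h\int_{|z|\le r}|z|\nu(dz)$. By Lemmas \ref{lem:mom}(3) and \ref{lem:return}, the second is at most
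\[
R(x)\,hr\int_{|z|>r}R(z)\Big[\Big(\frac{\sqrt\Delta}{|z|}\Big)^q+\Delta\lambda+\frac\Delta r\int_{|u|\le r}|u|\nu(du)\Big]\nu(dz).
\]
The weight $R(z)$ can be absorbed in the constant, because the integrals of $R(z)\nu(dz)$ and $|z|^{-q}\nu(dz)$ over $\{|z|>1\}$ are finite and vanish only together. Since $\Delta\lambda\le C$, the result is at most $R(x)hB_n$.
\end{proof}

We turn to the extrapolated filter and write $\Psi=\Psi_x$. The Fourier transform of $\psi(a,\cdot)$ is smooth and supported in $\{1\le|u|\le2\}$. So $\psi(a,\cdot)$ is an odd Schwartz function, uniformly in $a\in[0,1]$, and all moments of it and of its derivatives vanish. Also $\partial_a\psi=-\frac12\partial_y^2\psi$. The next lemma is where this equation is used. It shows that each time derivative costs much less than the factor $v^{-2}$ suggested by scaling. Primes denote derivatives in $y$.

\begin{lem}\label{lem:symbol}
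Let $\sqrt v\le r\le1$, $|m|\le C$ and $0\le\lambda\le Cr^{-2}$. Let $\nu'\le\nu$ be carried by $[-r,r]$, and put
\[
D_0f=\partial_hf+(b_\star+m\gamma)f'+\tfrac12\sigma^2f''+\int\big[f(y+\gamma z)-f(y)-\gamma zf'(y)\big]\nu'(dz)-\lambda f,
\]
with coefficients evaluated at $y$. With $\kappa=r+\int z^2\nu'(dz)$ and $\Omega(y)=1+|x|+|y-x|/r$,
\[
|D_0^j\Psi(h,y)|\le C_j\,v^{1-2j}\kappa^j\,\Omega(y)^{C_j},\qquad0\le h\le v^2 .
\]
\end{lem}

\begin{proof}
Put $\xi=u/(v\sigma(x))$ and $e_\xi=\exp(i\xi(y-x)+\frac12\sigma^2(x)\xi^2h)$. Then $\Psi=\operatorname{Im}\int w(u)\xi^{-1}e_\xi\,du$, with $|e_\xi|\le e^2$, $\xi\le C/v$ and $\xi^{-1}\le vR(x)$. For a function $a(y)$ we have $D_0(ae_\xi)=(Ta)e_\xi$, where
\begin{multline*}
Ta=\tfrac12\big(\sigma^2(x)-\sigma^2(y)\big)\xi^2a+(b_\star+m\gamma)(a'+i\xi a)+\tfrac12\sigma^2(a''+2i\xi a')-\lambda a\\
+\int\!\!\int_0^1(1-s)\gamma^2z^2e^{is\xi\gamma z}\,(a''+2i\xi a'-\xi^2a)(y+s\gamma z)\,ds\,\nu'(dz).
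\end{multline*}
Write $a\in\mathcal S(M)$ if $|a^{(l)}|\le C_lM(r/v)^l\Omega^{C_l}$ for all $l\geq0$. Products of elements of $\mathcal S(M)$ and $\mathcal S(M')$ lie in $\mathcal S(MM')$. The coefficients $b_\star,\sigma,\gamma$ lie in $\mathcal S(1)$, and so does $e^{is\xi\gamma z}$ for $|z|\le r$. Since $r^2\ge v$, we have $\sigma^2(x)-\sigma^2(\cdot)\in\mathcal S(r)$. Composition with $y\mapsto y+s\gamma(y)z$ preserves $\mathcal S(M)$ for $|z|\le r$, because $\Omega(y+s\gamma(y)z)\le\Omega(y)+|\gamma(y)|\le C\Omega(y)$. Finally $\lambda\le C/v\le Cr/v^2$.

Inspecting each term, we see that $T$ maps $\mathcal S(M)$ into $\mathcal S(M\kappa v^{-2})$. Apply this $j$ times to $a=1$ and integrate in $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bias2}]
Put $F(h)=E\Psi(h,X_h)$ and $\mathcal EF=\sum_jc_{ij}F(s_{ij})$, so that $\beta_i=\mathcal EF-b_\star(x)$. Since $F(0)=0$, the error formula for Lagrange interpolation gives
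\begin{equation}\label{eq:lagr}
|\mathcal EF-F'(0)|\le CH^k\sup_{h\le v^2}|F^{(k+1)}(h)| .
\end{equation}
By Dynkin's formula $F^{(j)}(h)=E(D^j\Psi)(h,X_h)$, where
\[
Df=\partial_hf+(b_\star+\mathfrak m(\infty)\gamma)f'+\tfrac12\sigma^2f''+\int\!\!\int_0^1(1-s)\gamma^2z^2f''(y+s\gamma z)\,ds\,\nu(dz).
\]

\emph{Step 1: the derivative at zero.} At $(0,x)$ we have $\Psi'=1$ and $\Psi''=\partial_h\Psi=0$. Hence
\[
F'(0)-b_\star(x)=\pv\int\Psi(0,x+\gamma(x)z)\nu(dz)=\gamma(x)\,\Sigma\Big(\frac{v\sigma(x)}{|\gamma(x)|}\Big),\qquad
\Sigma(t)=\pv\int t\,\psi(0,z/t)\,\nu(dz).
\]
As $\psi(0,\cdot)$ is odd and orthogonal to polynomials, $\Sigma(t)=\int_0^\infty t\psi(0,z/t)\bar\nu(dz)$. For every $N$ we have $|t\psi(0,z/t)|\le C_Nz(1+z/t)^{-N}$. Summing \eqref{eq:asym} over dyadic intervals gives $|\Sigma(t)|\le Ct^{1-\alpha}$ for $t\le1$. The same bound holds for $t\ge1$, because $|\Sigma|\le\int_0^\infty z|\nu(dz)-\nu(-dz)|<\infty$. Thus $|F'(0)-b_\star(x)|\le R(x)v^{1-\alpha}$. It remains to prove the same bound for $\mathcal EF-F'(0)$.

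\emph{Step 2: case (a).} Say that $f(h,y)$ has \emph{size} $M$ if $|\partial_h^l\partial_y^jf|\le Mv^{-2l-j}R(x)R(y)$ for all $l$ and $j$, where $R$ may depend on $l,j$. The function $\Psi$ has size $v$. By Assumptions \ref{a:jumps} and \ref{a:smooth}, $D$ maps size $M$ to size $Mv^{-2}$. So \eqref{eq:lagr} is at most $R(x)v^{-1}(H/v^2)^k$. In case (a),
\[
H/v^2=(t_n\Delta^{1-\alpha})^{1/(4-4\alpha)}\le\Delta^{\eps/(4-4\alpha)}\le v^{\eps/(2-2\alpha)},
\]
and it suffices to take $k\ge(2-\alpha)(2-2\alpha)/\eps$.

\emph{Step 3: case (b).} Let $r=v^{(2+\alpha)/6}$. Then $r\ge\sqrt v$ and $v^3r^{-4}\le v^{1-\alpha}$. Split $F=F_0+F_1$, where
\[
F_0(h)=e^{-\lambda h}E\Psi(h,X_h^r),\qquad F_1(h)=E[\Psi(h,X_h);\tau\le h].
\]
We have $F_0^{(j)}(h)=e^{-\lambda h}E(D_0^j\Psi)(h,X^r_h)$, with $D_0$ as in Lemma \ref{lem:symbol} for $m=\mathfrak m(r)$ and $\nu'=\nu|_{[-r,r]}$. Here $\kappa\le Cr^\eta$, and the moments of $\Omega(X_h^r)$ are bounded by $R(x)$, by Lemma \ref{lem:mom}(1). Applying \eqref{eq:lagr} to $F_0$ and using $H\le v^2$ gives
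\[
|\mathcal EF_0-F_0'(0)|\le R(x)v^{-1}r^{\eta(k+1)},
\]
which is at most $R(x)v^{1-\alpha}$ for large $k$.

Next, $|\Psi(h,y)|\le R(x)\min(v,v^3|y-x|^{-2})$. Therefore
\[
|F'(0)-F_0'(0)|=\Big|\int_{|z|>r}\Psi(0,x+\gamma(x)z)\nu(dz)\Big|\le R(x)v^3r^{-4}.
\]
By Lemma \ref{lem:mom}(1) and Chebyshev's inequality, Lemma \ref{lem:return} applies with $\varpi(a)=h/a^2$. It gives $P(\tau\le h,|X_h-x|\le\gm r/2)\le R(x)h^2r^{-4}$. Consequently, for $h\le v^2$,
\[
|F_1(h)|\le R(x)\big(vh^2r^{-4}+v^3r^{-2}\lambda h\big)\le R(x)\,h\,v^3r^{-4}.
\]
By \eqref{eq:weights}, $|\mathcal EF_1|\le R(x)v^3r^{-4}$. Adding the three bounds settles case (b).

\emph{Step 4: case (c).} Now $\nu$ is finite and has an $s$-H\"older density $g$, with $s=-1-\alpha$. Write $D=D_0+K$, where $Kf(y)=\int f(y+\gamma(y)z)g(z)dz$ and $D_0$ is the operator of Lemma \ref{lem:symbol} with $m=0$, $\nu'=0$, $\lambda=\nu(\R)$ and $r=\sqrt v$. Then
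\begin{equation}\label{eq:words}
D^{k+1}=D_0^{k+1}+\sum_{j=0}^kD^{k-j}KD_0^j .
\end{equation}
Since $D_0$ is a differential operator, $D_0^j\Psi$ is a finite sum of terms
\begin{equation}\label{eq:terms}
v^{1-l}a(x,y)\,(\partial^l_y\psi)\Big(\frac h{v^2},\frac{y-x}{v\sigma(x)}\Big),\qquad l\le2j,
\end{equation}
where $a$ and all its derivatives in $y$ are bounded by $R(x)R(y)$. We claim that
\[
|D_0^{k+1}\Psi|\le R(x)R(y)\,v^{-2k-1}v^{(k+1)/2}.
\]
For $|y-x|\le\sqrt v$ this is Lemma \ref{lem:symbol}. For $|y-x|>\sqrt v$ it follows from \eqref{eq:terms} and the rapid decay of $\psi$. If $k\ge3-2\alpha$, the contribution of $D_0^{k+1}$ to \eqref{eq:lagr} is therefore at most $R(x)v^{1-\alpha}$.

Now apply $K$ to a term \eqref{eq:terms}, and differentiate $l_1$ times in $h$ and $l_2$ times in $y$ under the integral. The result is a finite sum of terms
\[
v^{1-l'}\int\phi(z)g(z)\,(\partial_y^{l'}\psi)\Big(\frac h{v^2},\frac{\gamma(y)(z-z_0)}{v\sigma(x)}\Big)dz,\qquad z_0=\frac{x-y}{\gamma(y)},\quad l'\le2j+2l_1+l_2,
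\]
where $\phi$ and its derivatives are bounded by $R(x)R(y)R(z)$. By the vanishing moments we may subtract from $\phi g$ its Taylor polynomial of degree $\lceil s\rceil-1$ at $z_0$. The remainder is at most $R(x)R(y)R(z-z_0)|z-z_0|^s$, so the integral is at most $R(x)R(y)v^{1+s}$.

Thus $KD_0^j\Psi$ has size $v^{2+s-2j}$. By Step 2, each term of the sum in \eqref{eq:words}, applied to $\Psi$, has size $v^{2+s-2k}$. Its contribution to \eqref{eq:lagr} is at most $R(x)v^{2+s}=R(x)v^{1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Let $h\le v^2$, and let $\Gamma$ be $G_\ts(h,x,\cdot)$ or $\Psi(h,\cdot)$. Both functions are $C$-Lipschitz and bounded by $vR(x)$. By Lemma \ref{lem:mom}(2),
\[
E|\Gamma(X_h)-\Gamma(x+\sigma(x)W_h)|^2\le R(x)\,h\,\eps(v).
\]
For $\Psi$ we have $|\Psi(h,x+y)-y|\le C|y|(h+y^2)/v^2$. For $G_\ts$ we use $|\chi_v(y)-y|\le Cy^2/v$ and its analogue for $\varphi_v$, which give $|1-m^0_\ts|\le R(x)h/v^2$ and $|m^1_\ts|\le R(x)h/v$. In both cases we obtain
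\[
E|\Gamma(X_h)-\sigma(x)W_h|^2\le R(x)\,h\,\big(\eps(v)+h/v^2\big).
\]
Since a variance is bounded by the second moment, \eqref{eq:dec} and \eqref{eq:weights} give the first claim with $\eps_n=\eps(v)+H/v^2$.

For the second claim put $\tilde b=b_\vt(x)-b_\star(x)$. We have $|\chi_v'(y)-1|\le C|y|/v$ and $|\varphi_v'(y)|\le C|y|/v^2$. The mean value theorem and Lemma \ref{lem:mom}(4) yield
\[
|m^1_\vt-m^1_\ts-h\tilde b|+v\,|m^0_\vt-m^0_\ts|\le R(x)\,h\,|\vt-\ts|\sqrt h/v .
\]
With $\varphi_v$ and $\chi_v$ evaluated at $y=X_h-x$,
\[
Z_i(\vt)-Z_i(\ts)=h\tilde b\,(1-\varphi_v)+(m^0_\vt-m^0_\ts)\chi_v-(m^1_\vt-m^1_\ts-h\tilde b)\varphi_v .
\]
It remains to use $|1-\varphi_v(y)|\le C|y|/v$, $|\chi_v|\le v$ and $|\tilde b|\le R(x)|\vt-\ts|$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{lem}\label{lem:mom}
Let $X$, $X^r$ and $Y^\vt$ start at $x$, let $U$ be any of them, and let $q\ge2$. For small $h$, uniformly in $r\le1$ and $\vt\in\Theta$:
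\begin{enumerate}
\item $E\sup_{s\le h}|U_s-x|^q\le R(x)h$, and $E|X^r_h-x|^q\le R(x)r^q$ if $h\le r^2$.
\item If $h\le v^2$, then $E[|X_h-x-\sigma(x)W_h|^2\wedge v^2]\le R(x)h\,\eps(v)$, where $\eps(v)\to0$ as $v\to0$.
\item If $\int|z|\nu(dz)<\infty$, then $E|X^r_h-Y^\ts_h|\le R(x)h\int_{|z|\le r}|z|\nu(dz)$ and, for $a>0$,
\[
P\Big(\sup_{s\le h}|U_s-x|\ge a\Big)\le R(x)\Big[\Big(\frac{\sqrt h}a\Big)^q+h\int\Big(1\wedge\frac{|z|}a\Big)\nu(dz)\Big].
\]
\item $\|Y^\vt_h-Y^\ts_h-h(b_\vt-b_\star)(x)\|_{L^2}\le R(x)h^{3/2}|\vt-\ts|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Kunita's moment inequality \cite[Theorem 4.4.23]{Ap} and Gronwall's lemma give $E\sup_{s\le h}|U_s-x|^q\le R(x)(h^{q/2}+h\int|z|^q\nu_U(dz))$, where $\nu_U$ is the L\'evy measure driving $U$. For $X^r$ the last integral is at most $Cr^{q-2}$.

(2) Take $r=\sqrt v$. By It\^o's isometry, $E|X^r_h-x-\sigma(x)W_h|^2\le R(x)h(h+\int_{|z|\le r}z^2\nu(dz))$. Moreover $v^2P(\tau\le h)\le Chv$. So we can take $\eps(v)=v+\int_{|z|\le\sqrt v}z^2\nu(dz)$.

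(3) Let $d=E\sup_{s\le h}|X_s^r-Y_s^\ts|$, which is finite by (1). The Burkholder--Davis--Gundy inequality gives $d\le C\sqrt h\,d+R(x)h\int_{|z|\le r}|z|\nu(dz)$, and the first bound follows. For the second, a jump of $L$ larger than $a$ occurs with probability at most $h\nu(|z|>a)$. The other jumps of $U$ have expected total variation at most $R(x)h\int_{|z|\le a}|z|\nu(dz)$. The supremum of the continuous part has $q$-th moment at most $R(x)h^{q/2}$. Now apply Markov's inequality.

(4) As $\ts$ is an interior point, Assumption \ref{a:reg} shows that $b_\vt-b_\star$ and its derivative are bounded by $R(y)|\vt-\ts|$. Gronwall's lemma gives $\|Y_s^\vt-Y_s^\ts\|_{L^2}\le R(x)s|\vt-\ts|$. Inserting this bound and (1) in the equation for $Y^\vt-Y^\ts$ proves the claim.
\end{proof}

\begin{lem}[return after a large jump]\label{lem:return}
Suppose that, for $U=X$ and $U=X^r$ started at any $y$, we have $P(\sup_{s\le h}|U_s-y|\ge a)\le R(y)\varpi(a)$ for all $a>0$. Then, for $X_0=x$,
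\[
P(\tau\le h,\ |X_h-x|\le\gm r/2)\le R(x)\,h\int_{|z|>r}R(z)\,\varpi(\gm|z|/4)\,\nu(dz).
\]
\end{lem}

\begin{proof}
Let $\zeta=L_\tau-L_{\tau-}$. The pair $(\tau,\zeta)$ is independent of $X^r$ and has law $e^{-\lambda s}ds\,\one_{\{|z|>r\}}\nu(dz)$. We have $|X_\tau-X_{\tau-}|\ge\gm|\zeta|$. On the event considered, one of $|X^r_{\tau-}-x|$ and $|X_h-X_\tau|$ is therefore at least $\gm|\zeta|/4$. Condition on $(\tau,\zeta)$. Apply the hypothesis to $X^r$ for the first quantity. For the second, apply it to $X$ restarted at $\tau$, using $E[R(X_\tau)\,|\,\tau,\zeta]\le R(x)R(\zeta)$ on $\{\tau\le h\}$.
\end{proof}

\begin{lem}\label{lem:riemann}
For every $q$, $\sup_{f\in\C_q}|\pi_n(f)-\pi(f)|\to0$ in probability.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mom}(1), replacing $\pi_n(f)$ by $t_n^{-1}\int_0^{t_n}f(X_s)ds$ costs $O(\sqrt\Delta)$ in $L^1$, uniformly on $\C_q$. By \eqref{eq:rep}, the remaining supremum is at most
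\[
\int q(1+|y|)^q\,\Big|\frac1{t_n}\int_0^{t_n}k_y(X_s)ds-\pi(k_y)\Big|\,dy .
\]
Its expectation tends to zero by Assumption \ref{a:erg} and dominated convergence.
\end{proof}

\end{document}
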